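\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fr}{\mathrm{f}}
\DeclareMathOperator{\re}{Re}

\title{Subcritical sharpness for general ferromagnets:\\ a universal bound and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how much of subcritical sharpness is true for the whole class of Griffiths--Ginibre ferromagnets on $\Z^d$, with real-valued, circle-valued or clock spins and arbitrary summable many-body interactions. We prove that the two-point function obeys an averaged power-law bound at every $\beta<\beta_c$. The bound depends on the model only through $\beta_c-\beta$ and the nearest-neighbour coupling. The exponent is $d-1$ for real order parameters when $d\geq 2$, and $(d-2)/2$ for complex ones when $d\geq3$. We then show that the power law cannot be replaced by an exponential. For every $d\geq3$ there is a translation-invariant, nearest-neighbour ferromagnet with finitely many spin values that has, on an interval of temperatures, no magnetisation and polynomially decaying correlations in every direction. The upper bounds come from a finite-size criterion for long-range order, which also shows that order survives truncation of the interaction and restriction to slabs.
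\end{abstract}

\section{Introduction}

We study lattice spin systems that are ferromagnetic in the general sense of Griffiths, Kelly and Sherman \cite{Gri67,KS68} and of Ginibre \cite{Gin70}. Each vertex of $\Z^d$ carries finitely many spins, each of which is either a real number $\psi_u\in[-1,1]$ or an angle $\theta_u$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_f J_f\, f,\qquad\text{where}\quad f=\prod_u\psi_u^{m_u}\cdot\cos\Big(\sum_u n_u\theta_u\Big),
\end{equation}
and the coupling constants $J_f$ are non-negative, translation invariant and summable. We call such a system a \emph{ferromagnet}; see Section~\ref{sec:prelim} for the precise definition. Examples are the Ising, Blume--Capel, Potts, clock and XY models, and everything obtained from them by adding ferromagnetic higher harmonics, long-range couplings or many-body terms.

We observe the system through an \emph{order parameter} $(\varphi_x)_{x\in\Z^d}$, which consists of the translates of a function $\varphi_0$ of one of two kinds.
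\begin{enumerate}
\item[(R)] The function $\varphi_0$ is one of the real functions $f$ in \eqref{eq:H}. In this case we set $p=1$.
\item[(C)] All spins are angles and $\varphi_0=\exp(i\sum_u n_u\theta_u)$. In this case we set $p=2$.
\end{enumerate}
Our only further assumption is that neighbouring values of the order parameter are coupled: there exists $J>0$ such that
\begin{equation}\label{eq:J}
H+J\sum_{xy\in E(\Z^d)}\re(\varphi_x\overline{\varphi}_y)\quad\text{is still a ferromagnet.}
\end{equation}
Write $\langle\cdot\rangle^+_\beta$ and $\langle\cdot\rangle^{\fr}_\beta$ for the plus and free measures at inverse temperature $\beta$. For $\#\in\{+,\fr\}$, let $G^\#_\beta(x)=\langle\varphi_0\overline{\varphi}_x\rangle^\#_\beta$. The critical point is
\[
\beta_c:=\inf\{\beta\geq0:\ \langle\varphi_0\rangle^+_\beta>0\}.
\]

A finite-range model is said to satisfy \emph{subcritical sharpness} if $G^+_\beta$ decays exponentially for all $\beta<\beta_c$. Aizenman, Barsky and Fern\'andez \cite{ABF87} established this for the Ising and $\varphi^4$ models (see also \cite{DT16}), and Duminil-Copin, Raoufi and Tassion \cite{DRT19} for the Potts model. Panagiotis and Veitch \cite{PV26} recently covered all real-valued spin models with quadratic pair interactions, and van Engelenburg, Heeney and Lis \cite{EHL26} gave a different proof for the Ellis--Monroe--Newman class. These proofs explore the clusters of a graphical representation. No such exploration is available for a general ferromagnet. Neither, in general, are the Simon inequality \cite{Sim80} or the infrared bound \cite{FSS76}.

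In the plane, sharpness fails for the XY model and for clock models with many states, by the work of Fr\"ohlich and Spencer \cite{FS81}. Their intermediate phase is not expected to survive in these models when $d\geq3$. This leaves two questions. Does the absence of magnetisation force correlations to decay at any definite rate? And is every finite-range ferromagnet sharp in dimension three and higher? Our first theorem answers the first question positively. Below, $|\cdot|$ is the supremum norm and $\Lambda_L=\{x\in\Z^d:|x|\leq L\}$.

\begin{theorem}\label{thm:bound}
There exists $C=C(d)$ such that the following holds for every ferromagnet satisfying \eqref{eq:J} in dimension $d>p$. The critical point is finite, and for every $\beta<\beta_c$,
\begin{align}
\sum_{x\in\Z^d}\frac{G^+_\beta(x)}{1+|x|}&\leq\frac{C}{J(\beta_c-\beta)}&&\text{in case \textup{(R)},}\label{eq:R bound}\\
\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}G^+_\beta(x)&\leq\frac{C\,L^{-(d-2)/2}}{\sqrt{J(\beta_c-\beta)}}\quad\text{for all }L\geq1&&\text{in case \textup{(C)}.}\label{eq:C bound}
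\end{align}
\end{theorem}

The constant does not depend on the single-site measures, on the range of the interaction, or on the strength of the many-body terms. The planar XY model shows that $d>p$ is needed in case (C). For the nearest-neighbour Ising model, \eqref{eq:R bound} gives $\inf_n\sum_{|x|=n}G^+_\beta(x)=0$, and the Simon inequality then recovers exponential decay. It is natural to hope that a similar last step is always possible. Our second theorem shows that it is not, and answers the second question negatively.

\begin{theorem}\label{thm:example}
There exists $\beta_0>0$ such that the following holds for every $d\geq3$ and every $\beta_1>\beta_0$. There is a ferromagnet on $\Z^d$ with finitely many spin values and only on-site and nearest-neighbour pair interactions, and an order parameter $\varphi_x\in\{-1,1\}$ satisfying \eqref{eq:J}, such that for every $\beta\in[\beta_0,\beta_1]$ and every $x\neq0$,
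\[
\langle\varphi_0\rangle^+_\beta=0\qquad\text{and}\qquad c\,|x|^{-C}\leq G^+_\beta(x)\leq C\,|x|^{-2d},
\]
where $c,C>0$ depend only on $d$ and $\beta_1$. In particular $\beta_1\leq\beta_c<\infty$, and subcritical sharpness fails.
\end{theorem}

The model is explicit. We place a $q$-state clock model on every coordinate plane of $\Z^d$, with $q$ large, and couple these layers weakly through the parities of their spins; see \eqref{eq:example}. Its intermediate phase is of the kind known in physics as a \emph{sliding phase}. Such phases were predicted by O'Hern, Lubensky and Toner \cite{OLT99} for stacks of XY layers with gradient couplings, and the idea of crossing several stacks appears in \cite{MKL01}. The heuristic reason why our coupling is harmless is the irrelevance of high harmonics in a planar spin-wave phase \cite{JKKN77}.

We should be clear about what is not proved. Theorem~\ref{thm:bound} does not give finite susceptibility. The model of Theorem~\ref{thm:example} has a separate discrete symmetry in each layer, and our proof uses it. Finally, we do not settle sharpness for the standard XY model on $\Z^3$. Theorem~\ref{thm:example} shows that this cannot follow from an argument that applies to all ferromagnets.

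Theorem~\ref{thm:bound} rests on the following criterion, which is of independent interest. Let
\[
g^\#_L(\beta)=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}G^\#_\beta(x),\qquad g^\#_\infty(\beta)=\lim_{L\to\infty}g^\#_L(\beta).
\]
We say that $\langle\cdot\rangle^\#_\beta$ has \emph{long-range order} if $g^\#_\infty(\beta)>0$.

\begin{theorem}[Finite-size criterion]\label{thm:criterion}
There exist $c,C>0$, depending only on $d$, such that the following holds for every ferromagnet satisfying \eqref{eq:J} in dimension $d>p$. For $\#\in\{+,\fr\}$, $\beta\geq0$ and $L\geq1$,
\[
\beta'\geq\beta+\frac{C}{JL^{d-p}\,g^\#_L(\beta)^p}\qquad\Longrightarrow\qquad g^\#_\infty(\beta')\geq c\,g^\#_L(\beta).
\]
\end{theorem}

The criterion yields an analogue of the theorem of Grimmett and Marstrand \cite{GM90}. Let $H_n$ consist of the terms of $H$ whose support has diameter at most $n$ and lies in the slab $\Z^{p+1}\times[-n,n]^{d-p-1}$. We regard $H_n$ as a ferromagnet on $\Z^{p+1}$.

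\begin{corollary}\label{cor:slab}
Assume \eqref{eq:J} and $d>p$. If the free measure of $H$ has long-range order at $\beta$, then for every $\beta'>\beta$ and all large $n$, so does the free measure of $H_n$ at $\beta'$. In case \textup{(C)} we moreover have $\beta_c(H_n)\to\beta_c(H)$. The latter also holds with $p=1$ when $\varphi_0$ is of both kinds, as for Ising spins.
\end{corollary}

Slab theorems were proved by Bodineau \cite{Bod05} for the nearest-neighbour Ising model, and by Gunaratnam, Krachun, Panagiotis, Panis and Severo \cite{GKPPS26} for nearest-neighbour real-valued models, in both cases through the random cluster representation.

We now describe the proofs. Ginibre's inequality says that $\partial_\beta G\geq0$, and we use quantitative forms of it in which the right-hand side is a power of a discrete Wronskian of $G$. In case (R) this is a form of an inequality of Lebowitz \cite{Leb77}. In case (C) it follows from the Cauchy--Schwarz argument of Messager, Miracle-Sol\'e and Pfister \cite{MMP78}. The idea of bounding a derivative in $\beta$ from below by a spatial gradient goes back to the work of Lebowitz and Pfister \cite{LP81} on surface tension. Our contribution is to use it between consecutive scales. If the average of $G$ drops from scale $L$ to scale $2L$, then $G$ has a gradient, so the average at scale $2L$ grows quickly with $\beta$, and a small increase of $\beta$ removes most of the drop. When $d>p$, these increases are summable over dyadic scales.

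The difficulty in Theorem~\ref{thm:example} is to show that the magnetisation vanishes, since infinitely many critical layers interact in dimension at least three. We write the model as a mixture of decoupled XY layers with sparse defects. Around an isolated cluster of defects we rotate nested regions of each layer, as in the approach of Dobrushin and Shlosman to the Mermin--Wagner theorem \cite{DS75,ISV02}. This replaces the cluster by a rotation-invariant factor, except with a small probability, in which case it survives as a defect at the next scale. Expanding into convex combinations until only neutral factors remain is the strategy of \cite{FS81}, and the hierarchical removal of isolated clusters follows G\'acs \cite{Gac86}.

\subsection{Paper organisation}

Section~\ref{sec:prelim} contains the definitions and the correlation inequalities. We prove Theorem~\ref{thm:criterion} and Corollary~\ref{cor:slab} in Section~\ref{sec:criterion}, and deduce Theorem~\ref{thm:bound} in Section~\ref{sec:bound}. Section~\ref{sec:layers} develops the multiscale analysis of weakly coupled layers and can be read independently. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

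\section{Preliminaries}\label{sec:prelim}

In this section we define the models and prove the correlation inequalities on which the later sections rely. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\subsection{Definition of the spin model}

Let $I$ be a finite set, $V=\Z^d\times I$ and $\T=\R/2\pi\Z$. Each $a\in I$ has a single-site measure $\rho_a$ of one of two types.
\begin{enumerate}[(i)]
\item It is an even probability measure on $[-1,1]$ whose support contains $1$. The spin at $u=(x,a)$ is then denoted $\psi_u$.
\item It is the uniform measure on $\T$ or on a finite subgroup of $\T$. The spin at $u=(x,a)$ is then an angle, denoted $\theta_u$.
\end{enumerate}
A function is \emph{supported} in $\Lambda\subset\Z^d$ if it depends only on the spins in $\Lambda\times I$. A \emph{monomial} is a function $f$ as in \eqref{eq:H}, with integers $m_u\geq0$ and $n_u$, finitely many of which are non-zero. A product of monomials is a combination of monomials with non-negative coefficients.

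\begin{definition}
A \emph{ferromagnet} is a translation-invariant family of numbers $J_f\geq0$, indexed by monomials, such that for each $u\in V$ the sum of $J_f$ over the monomials involving $u$ is finite. For a finite set $\Lambda\subset\Z^d$, the measure $\langle\cdot\rangle^\#_{\Lambda,\beta}$ has density proportional to $\exp(\beta\sum_fJ_ff)$ with respect to the product of the single-site measures on $\Lambda\times I$. If $\#=\fr$, the sum runs over the monomials supported in $\Lambda$. If $\#=+$, it runs over those that involve a spin of $\Lambda\times I$, and we set $\psi_u=1$ and $\theta_u=0$ elsewhere.
\end{definition}

Ising spins can be viewed as being of either type. The Potts model is included because the indicator of $\{\theta_u=\theta_v\}$ on the subgroup of order $q$ equals $q^{-1}\sum_{n=1}^{q}\cos(n(\theta_u-\theta_v))$.

\subsection{Infinite-volume measures}

Let $\sigma,\sigma'$ be independent samples of $\langle\cdot\rangle^\#_{\Lambda,\beta}$. Ginibre's inequality \cite{Gin70} states that for all monomials $f_1,\dots,f_r$ and all choices of signs,
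\begin{equation}\label{eq:Ginibre}
\E\Big[\prod_{j=1}^r\big(f_j(\sigma)\pm f_j(\sigma')\big)\Big]\geq0.
\end{equation}
In particular, monomials have non-negative expectations and covariances, so their expectations increase with the coupling constants. Fixing $\psi_u=1$ or $\theta_u=0$, and restricting $\theta_u$ to the subgroup of order $q$, amount to giving infinite weight to $\psi_u$, $\cos\theta_u$ and $\cos(q\theta_u)$ respectively. These operations therefore also increase the expectations of monomials.

It follows in the usual way that the limits $\langle\cdot\rangle^\#_\beta$ as $\Lambda\nearrow\Z^d$ exist and are translation-invariant Gibbs measures. They are invariant under $\theta\mapsto-\theta$. The functions $G^\#_\beta$ are real, even and non-decreasing in $\beta$, and they satisfy $0\leq G^{\fr}_\beta\leq G^+_\beta$ and $G^\#_\beta(0)>0$. Moreover,
\begin{equation}\label{eq:limit}
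G^+_\beta(x)\geq(\langle\varphi_0\rangle^+_\beta)^2,\qquad \lim_{|x|\to\infty}G^+_\beta(x)=(\langle\varphi_0\rangle^+_\beta)^2.
\end{equation}
For the upper bound, compare with the plus measure on $\Lambda\cup(\Lambda+x)$. By summability it factorises as $|x|\to\infty$, and we then let $\Lambda\nearrow\Z^d$. The lower bound is immediate from \eqref{eq:Ginibre} in case (R). In case (C), see Lemma~\ref{lem:form consequences} below.

Since $G^\#_\beta$ is positive definite, it is the Fourier transform of a finite positive measure $\mathsf m$ on $\T^d$. In particular $g^\#_\infty(\beta)=\mathsf m(\{0\})$ is well defined.

\subsection{Correlation inequalities}

We first recall the positive form behind Ginibre's inequality for angles. Consider two measures on $\T^N$ with densities proportional to $\exp(\sum_nK_n\cos(n\cdot\theta))$ and $\exp(\sum_nK'_n\cos(n\cdot\theta))$, where $K_n\geq K'_n\geq0$ are summable over $n\in\Z^N$. Let $[n]$ and $[n]'$ be the respective expectations of $\cos(n\cdot\theta)$. Write $\cos_n(\alpha)=\cos(n\cdot\alpha)$ and $\sin_n(\alpha)=\sin(n\cdot\alpha)$.

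\begin{lemma}\label{lem:form}
There is a positive semi-definite symmetric bilinear form $B$ on real trigonometric polynomials such that for all $m,n\in\Z^N$,
\[
B(\cos_{m+n},\cos_{m-n})=\frac{[m][n]'+[n][m]'}2,\qquad B(\sin_{m+n},\sin_{m-n})=\frac{[m][n]'-[n][m]'}2.
\]
\end{lemma}

\begin{proof}
The map $(\alpha,\gamma)\mapsto(\theta,\theta')=(\alpha-\gamma,\alpha+\gamma)$ preserves the uniform measure on $\T^N\times\T^N$. The product of our two measures is thus the image of the probability measure with density proportional to
\[
\exp\Big(\sum_n(K_n+K_n')\cos_n(\alpha)\cos_n(\gamma)+(K_n-K_n')\sin_n(\alpha)\sin_n(\gamma)\Big).
\]
Set $B(f,g)=\E[f(\alpha)g(\gamma)]$. Expanding the exponential writes $B(f,f)$ as a sum of squares. The two formulas follow from the identities
\[
(m+n)\cdot\alpha-(m-n)\cdot\gamma=m\cdot\theta+n\cdot\theta',\qquad (m+n)\cdot\alpha+(m-n)\cdot\gamma=n\cdot\theta+m\cdot\theta',
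\]
and the evenness of both measures.
\end{proof}

The inequalities we derive from this lemma extend to finite subgroups of $\T$, by adding $K\cos(q\theta_u)$ to both measures and letting $K\to\infty$. Taking $K'=K$ and applying the Cauchy--Schwarz inequality to $\cos_{2n}$ and $1$ gives
\begin{equation}\label{eq:doubling}
[2n]\geq[n]^4.
\end{equation}

The next proposition is the main input of Section~\ref{sec:criterion}. Let $\langle\cdot\rangle=\langle\cdot\rangle^\#_{\Lambda,\beta}$, and let $x,y,u,v\in\Z^d$ be such that $\varphi_x,\varphi_y,\varphi_u,\varphi_v$ are supported in $\Lambda$. Let $\Gamma$ be the covariance of $\re(\varphi_x\overline\varphi_y)$ and $\re(\varphi_u\overline\varphi_v)$, and set
\[
W(x,y,u,v)=\langle\varphi_x\overline\varphi_u\rangle\langle\varphi_y\overline\varphi_v\rangle-\langle\varphi_x\overline\varphi_v\rangle\langle\varphi_y\overline\varphi_u\rangle,\qquad S(x,y,u,v)=\langle\varphi_x\varphi_y\overline\varphi_u\overline\varphi_v\rangle\geq0.
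\]

\begin{proposition}\label{prop:Wronskian}
We have $|W|\leq\Gamma$ in case \textup{(R)}, and $W^2\leq2S\Gamma$ in case \textup{(C)}.
\end{proposition}

\begin{proof}
In case (R), take two independent copies and set $T=(\varphi+\varphi')/\sqrt2$ and $Q=(\varphi-\varphi')/\sqrt2$. Then
\[
\varphi_x\varphi_y-\varphi_x'\varphi_y'=Q_xT_y+T_xQ_y,\qquad\varphi_x\varphi'_y-\varphi_x'\varphi_y=Q_xT_y-T_xQ_y.
\]
Multiplying each expression by its analogue at $(u,v)$ and taking expectations gives $2\Gamma$ and $2W$ respectively. Hence
\[
\Gamma+W=\E[Q_xT_yQ_uT_v+T_xQ_yT_uQ_v],\qquad\Gamma-W=\E[Q_xT_yT_uQ_v+T_xQ_yQ_uT_v],
\]
and both are non-negative by \eqref{eq:Ginibre}.

In case (C), write $\varphi_x=e^{in_x\cdot\theta}$ and apply Lemma~\ref{lem:form} with $K'=K$. Let $a=n_x-n_y$ and $b=n_u-n_v$, and take
\[
f=\cos_{a-b}-\cos_{a+b},\qquad g=\cos_{n_x+n_y-n_u-n_v}.
\]
Then $B(f,f)=[a-b]+[a+b]-2[a][b]=2\Gamma$, while $B(g,g)=S$ and $B(f,g)=W$. The Cauchy--Schwarz inequality concludes the proof.
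\end{proof}

We close the section with two known facts about the plus measure \cite{MMP78,Pfi82}, whose short proofs we include.

\begin{lemma}\label{lem:form consequences}
In case \textup{(C)}, we have $G^+_\beta(x)\to(\langle\varphi_0\rangle^+_\beta)^2$ as $|x|\to\infty$. If \eqref{eq:J} holds, then $G^+_\beta=G^{\fr}_\beta$ for all but countably many $\beta$.
\end{lemma}

\begin{proof}
Let $m^*=\langle\varphi_0\rangle^+_\beta$. The argument for the upper bound in \eqref{eq:limit} shows that both $G^+_\beta(x)$ and $\langle\varphi_0\varphi_x\rangle^+_\beta$ have limit superior at most $(m^*)^2$. Their average is $\langle\re\varphi_0\,\re\varphi_x\rangle^+_\beta\geq(m^*)^2$, so both converge to $(m^*)^2$.

Now let $\beta>0$ be a point at which the pressure is differentiable. By convexity, this excludes only countably many values. The plus and free measures then have the same mean energy per site. As each monomial has a larger expectation under the plus measure, \eqref{eq:J} forces $G^+_\beta(e)=G^{\fr}_\beta(e)$ for every neighbour $e$ of $0$.

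Apply Lemma~\ref{lem:form} to the plus and free measures on $\Lambda$, with $m=n_v-n_0$ and $n=n_u-n_0$ for neighbours $u,v$. The Cauchy--Schwarz inequality for $\sin_{m+n}$ and $\sin_{m-n}$ gives, as $\Lambda\nearrow\Z^d$,
\[
\big(G^+_\beta(v)G^{\fr}_\beta(u)-G^+_\beta(u)G^{\fr}_\beta(v)\big)^2\leq G^+_\beta(v-u)-G^{\fr}_\beta(v-u)=0.
\]
Also $G^{\fr}_\beta>0$ everywhere, as one sees by keeping only the terms $J\re(\varphi_x\overline\varphi_y)$ along a path and expanding the exponential. Thus $G^+_\beta/G^{\fr}_\beta$ is constant, and it equals $1$ at the origin.
\end{proof}

In case (C), only the limit in \eqref{eq:limit} is asserted, and this is what Lemma~\ref{lem:form consequences} provides. In both cases, the only consequence we use is
\begin{equation}\label{eq:LRO}
g^+_\infty(\beta)=(\langle\varphi_0\rangle^+_\beta)^2.
\end{equation}

\section{Proof of the finite-size criterion}\label{sec:criterion}

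In this section we turn Proposition~\ref{prop:Wronskian} into a differential inequality and iterate it over scales. We fix $\#\in\{+,\fr\}$, assume \eqref{eq:J}, and write $G=G^\#_\beta$.

\subsection{The differential inequality}

For $L\geq1$, define probability densities on $\Z$ and $\Z^d$ by
\[
\kappa_L(n)=\tanh\Big(\frac1{2L}\Big)e^{-|n|/L},\qquad K_L(x)=\prod_{i=1}^d\kappa_L(x_i).
\]
Then $K_L(x)$ is comparable to $L^{-d}e^{-|x|_1/L}$, we have $K_L\leq2^dK_{2L}$, and the Fourier transform $\widehat K_L$ takes values in $[0,1]$. Let $|\nabla G(y)|=\sum_{i=1}^d|G(y)-G(y-e_i)|$ and set
\[
s_L(\beta)=\sum_yK_L(y)G(y),\qquad D_L(\beta)=\sum_yK_L(y)|\nabla G(y)|.
\]
The function $s_L$ is positive and non-decreasing in $\beta$. It satisfies $s_L\geq c\,g^\#_L$, and $s_L\to\mathsf m(\{0\})=g^\#_\infty$ as $L\to\infty$.

\begin{lemma}\label{lem:gradient}
For every $L\geq1$, we have $|s_L-s_{2L}|\leq CL\,D_{2L}$.
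\end{lemma}

\begin{proof}
Since $\kappa_L$ and $\kappa_{2L}$ have the same total mass, the partial sums of their difference are bounded by their tails:
\[
\Big|\sum_{j<n}(\kappa_L(j)-\kappa_{2L}(j))\Big|\leq Ce^{-|n|/2L}\leq CL\,\kappa_{2L}(n).
\]
Replace $\kappa_L$ by $\kappa_{2L}$ in one coordinate at a time. At each step, sum by parts in that coordinate and use $\kappa_L\leq2\kappa_{2L}$ in the others.
\end{proof}

\begin{proposition}\label{prop:differential}
For every $L\geq1$ and all $0\leq b_1\leq b_2$,
\[
s_L(b_2)-s_L(b_1)\geq cJL^d\int_{b_1}^{b_2}s_L(\beta)\,D_L(\beta)^p\,\dd\beta.
\]
\end{proposition}

\begin{proof}
Let $\mathcal W=|W|$ in case (R). In case (C), let $\mathcal W=W^2/(2S)$, with the conventions $0/0=0$ and $t/0=\infty$ for $t>0$.

In finite volume, the derivative of $\langle\varphi_0\overline\varphi_z\rangle$ in $\beta$ is the covariance of $\re(\varphi_0\overline\varphi_z)$ with $\sum_fJ_ff$. By \eqref{eq:J}, \eqref{eq:Ginibre} and Proposition~\ref{prop:Wronskian}, it is at least $J\sum_{uv}\mathcal W(0,z,u,v)$, where the sum runs over any fixed finite set of edges and the volume is large enough. We integrate in $\beta$ and pass to infinite volume by Fatou's lemma, using that $\mathcal W$ is lower semicontinuous in $(W,S)$. We then let the set of edges increase to $E(\Z^d)$. After summing against $K_L(z)$ and using translation invariance, we get
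\begin{equation}\label{eq:integrated}
s_L(b_2)-s_L(b_1)\geq J\int_{b_1}^{b_2}\sum_{i=1}^d\sum_{x,y}K_L(y-x)\,\mathcal W(x,y,0,e_i)\,\dd\beta.
\end{equation}

Fix $\beta$ and $e=e_i$, and let $a(x)=\frac12(K_L(x)+K_L(x-e))$. By the triangle inequality,
\begin{equation}\label{eq:kernel}
K_L(y-x)\geq e^{-|x|_1/L}K_L(y)\geq cL^d\,a(x)K_L(y).
\end{equation}
The function $a$ is invariant under $x\mapsto e-x$ and $G$ is even, so
\[
\sum_xa(x)G(x-e)=\sum_xa(x)G(x)\geq\tfrac12s_L.
\]
Since $W(x,y,0,e)=G(x)G(y-e)-G(x-e)G(y)$, summing first over $x$ gives
\begin{equation}\label{eq:first moment}
\sum_{x,y}a(x)K_L(y)\,|W(x,y,0,e)|\geq\tfrac12s_LD^e,\qquad D^e:=\sum_yK_L(y)|G(y)-G(y-e)|.
\end{equation}
As $D_L=\sum_iD^{e_i}$, the proposition follows in case (R) from \eqref{eq:integrated}--\eqref{eq:first moment}.

In case (C), write $\varphi(a)=\sum_xa(x)\varphi_x$, and similarly for $\varphi(K_L)$. By stationarity we have $\|\varphi(a)\|_2\leq\|\varphi(K_L)\|_2$. Hence
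\[
\sum_{x,y}a(x)K_L(y)S(x,y,0,e)=\langle\varphi(a)\varphi(K_L)\overline\varphi_0\overline\varphi_e\rangle^\#_\beta\leq\|\varphi(K_L)\|_2^2=\int\widehat K_L^2\,\dd\mathsf m\leq s_L.
\]
Together with \eqref{eq:first moment} and the Cauchy--Schwarz inequality, this yields
\[
\sum_{x,y}a(x)K_L(y)\,\mathcal W(x,y,0,e)\geq\frac{(s_LD^e/2)^2}{2s_L}=\tfrac18s_L(D^e)^2.
\]
We conclude as before, using $\sum_i(D^{e_i})^2\geq D_L^2/d$.
\end{proof}

\subsection{Iteration over scales}

\begin{proposition}\label{prop:iteration}
Let $d>p$, $L\geq1$ and $t=s_L(\beta)$. If $\beta'\geq\beta+C/(JL^{d-p}t^p)$, then $g^\#_\infty(\beta')\geq t/2$.
\end{proposition}

\begin{proof}
Let $L_j=2^jL$ and $t_j=\frac t2(1+\frac1{j+1})$. For a constant $C_0=C_0(d)$ to be chosen, set $b_0=\beta$ and
\[
b_{j+1}=b_j+\frac{C_0(j+2)^{2p}}{JL_j^{d-p}t^p}.
\]
We claim that $s_{L_j}(b_j)\geq t_j$ for all $j$. This holds for $j=0$. Suppose that it holds for $j$ and fails for $j+1$. By monotonicity, on the whole interval $[b_j,b_{j+1}]$ we have
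\[
s_{L_j}-s_{L_{j+1}}\geq t_j-t_{j+1}\geq\frac{t}{2(j+2)^2},\qquad s_{L_{j+1}}\geq2^{-d}s_{L_j}\geq2^{-d-1}t.
\]
Lemma~\ref{lem:gradient} and Proposition~\ref{prop:differential} then give
\[
s_{L_{j+1}}(b_{j+1})\geq cJL_j^{d-p}\,\frac{t^{1+p}}{(j+2)^{2p}}\,(b_{j+1}-b_j)=cC_0t.
\]
With $C_0=1/c$ the right-hand side is at least $t_{j+1}$, a contradiction. This proves the claim.

Since $d>p$, the series $\sum_j(j+2)^{2p}2^{-j(d-p)}$ converges. Thus $b_j\leq\beta'$ for all $j$ if $C$ is large enough. Therefore $s_{L_j}(\beta')\geq t/2$ for all $j$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Combine Proposition~\ref{prop:iteration} with $s_L\geq c\,g^\#_L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slab}]
Let $M=g^{\fr}_\infty(\beta)>0$. As $L\to\infty$, the average of $G^{\fr}_\beta$ over $\Lambda_L\cap(\Z^{p+1}\times\{0\})$ converges to $\mathsf m(\{0\}\times\T^{d-p-1})\geq M$. Fix $L$ so large that this average exceeds $M/2$ and that $C/(JL(M/2)^p)\leq\beta'-\beta$. Here $C$ is the constant of Theorem~\ref{thm:criterion} in dimension $p+1$.

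For a fixed finite set $\Lambda$ and large $n$, the Hamiltonian $H_n$ contains all terms of $H$ supported in $\Lambda$. By monotonicity, the free two-point function of $H_n$ therefore increases to that of $H$. For large $n$, its average over the same box exceeds $M/2$, and $H_n$ satisfies \eqref{eq:J} on $\Z^{p+1}$. Theorem~\ref{thm:criterion}, whose constants do not depend on $n$, gives the first assertion.

Now suppose that $\varphi_0$ is of kind (C). Monotonicity gives $\beta_c(H_n)\geq\beta_c(H)$. Given $\beta'>\beta_c(H)$, Lemma~\ref{lem:form consequences} and \eqref{eq:LRO} provide $\beta<\beta'$ with $g^{\fr}_\infty(\beta)>0$. By the first assertion, $G^{\fr}\leq G^+$ and \eqref{eq:LRO}, we get $\beta_c(H_n)\leq\beta'$ for all large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

In case (R) we will use the following Hardy inequality. If $d\geq2$ and $h\geq0$ is summable, then
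\begin{equation}\label{eq:Hardy}
\sum_x\frac{h(x)}{1+|x|}\leq C\sum_x|\nabla h(x)|.
\end{equation}
To see this, decompose $h$ into level sets. For a finite set $A$, the isoperimetric inequality gives $\sum_{x\in A}(1+|x|)^{-1}\leq C|A|^{1-1/d}\leq C|\partial A|$, where $\partial A$ is the edge boundary.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We work with the plus measure. Since $s_1(0)>0$, Proposition~\ref{prop:iteration} and \eqref{eq:LRO} show that $\beta_c<\infty$. For $\beta<\beta_c$, they also show that $\beta+C/(JL^{d-p}s_L(\beta)^p)\geq\beta_c$, that is,
\begin{equation}\label{eq:one scale}
s_L(\beta)^p\leq\frac{C}{J(\beta_c-\beta)L^{d-p}}\qquad\text{for all }L\geq1.
\end{equation}
For $p=2$ this gives \eqref{eq:C bound}.

For $p=1$ it remains to sum over scales. Fix $\beta<\beta_c$, let $\delta=(\beta_c-\beta)/2$, and set
\[
y_j=2^{j(d-1)}s_{2^j},\qquad Y_n=\sum_{j=0}^ny_j.
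\]
By \eqref{eq:one scale}, we have $y_j\leq M:=C/(J\delta)$ on $[\beta,\beta+\delta]$. Note that $y_j$ is comparable to $2^{-j}\sum_xe^{-|x|_1/2^j}G(x)$. Thus $\sum_xG(x)/(1+|x|)\leq C\sup_nY_n$, and it suffices to prove that $Y_n(\beta)\leq C/(J\delta)$.

Let $j\geq1$ and $L=2^j$. Since $\sum_{i<j}2^{-i}e^{-|x|_1/2^i}\leq Ce^{-|x|_1/L}/(1+|x|)$, we can apply \eqref{eq:Hardy} to $h(x)=e^{-|x|_1/L}G(x)$ to get
\[
Y_{j-1}\leq C\sum_x|\nabla h(x)|\leq CL^dD_L+Cy_j.
\]
Hence $L^dD_L\geq c(Y_j-C_1M)$ on $[\beta,\beta+\delta]$, for some $C_1=C_1(d)\geq1$. This is trivially true for $j=0$ as well. Proposition~\ref{prop:differential} now gives $y_j'\geq cJy_j(Y_j-C_1M)$ almost everywhere on this interval. Summing over $j\leq n$ and using $\sum_{j\leq n}y_jY_j\geq Y_n^2/2$, we obtain
\[
Y_n'\geq cJ\big(\tfrac12Y_n^2-C_1MY_n\big).
\]

If $Y_n(\beta)\leq4C_1M$, we are done. Otherwise, monotonicity gives $Y_n'\geq cJY_n^2/4$ almost everywhere on $[\beta,\beta+\delta]$. The non-decreasing function $-1/Y_n$ then increases by at least $cJ\delta/4$ over this interval. As it stays negative, $Y_n(\beta)\leq4/(cJ\delta)$.
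\end{proof}

\section{Absence of magnetisation for weakly coupled layers}\label{sec:layers}

In this section we prove the estimate behind Theorem~\ref{thm:example}. No correlation inequality is used here.

Let $I$ be the set of two-element subsets of $\{1,\dots,d\}$, and let $V=\Z^d\times I$. A \emph{layer} is a set of the form $(x+\Z e_i+\Z e_j)\times\{\{i,j\}\}$. The layers partition $V$, and each is a copy of the square lattice. Let $\mathcal E$ be the set of all edges of all layers. We write $\Lambda_r(x)=x+\Lambda_r$, and identify this cube with $\Lambda_r(x)\times I$ when convenient. For $\theta\in\T^V$, the Hamiltonian of decoupled XY layers is
\[
H_0(\theta)=-\sum_{uv\in\mathcal E}\cos(\theta_u-\theta_v).
\]

To \emph{rotate} a layer is to add the same angle to all its spins. Fix an integer $k\geq1$. All functions below are bounded, measurable and finitely supported.

\begin{definition}
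A function is \emph{periodic} if it is unchanged when any single layer is rotated by $2\pi/k$. A periodic function is \emph{even} if it is unchanged when all layers are rotated simultaneously by $\pi/k$, and \emph{odd} if this rotation changes its sign. A function is \emph{neutral} if it is unchanged by every rotation of every single layer. We write $F^\natural$ for the average of $F$ over independent uniform rotations of the layers.
\end{definition}

The function $F^\natural$ is neutral and is supported wherever $F$ is. It vanishes if $F$ is odd.

\begin{proposition}\label{prop:layers}
For every $\beta_1>0$ there exist $k_0$ and $\eta>0$ such that the following holds for $k\geq k_0$ and $\beta\leq\beta_1$. For each $x\in\Z^d$, let $U_x$ be an even function supported in $\Lambda_1(x)$ with $|U_x|\leq\eta$. Fix arbitrary values for the spins outside $\Lambda_L$, and let $\mu$ be the probability measure on the spins in $\Lambda_L$ with density proportional to $\exp(-\beta H_0+\sum_{x\in\Lambda_{L+1}}U_x)$. Then for every odd function $O$ supported in $\Lambda_1$ with $|O|\leq1$,
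\[
|\mu[O]|\leq CL^{-2d}.
\]
\end{proposition}

Here and below, terms of $H_0$ that do not depend on the integration variables are omitted. We use the scales
\[
\ell_{j+1}=\ell_j^{3/2},\qquad r_j=\ell_j^{5/4},\qquad R_j=\ell_{j+1}/10,\qquad\delta_j=\ell_j^{-10d},
\]
where $\ell_0=\ell_0(d)$ is a sufficiently large constant. Thus $\ell_j\ll r_j\ll R_j$. A \emph{history of length $j$} is a sequence of finite sets $Z_0,\dots,Z_{j-1}\subset\Z^d$ such that distinct points of $Z_i$ are at distance more than $R_i$. Its \emph{inclusions} are the cubes $\Lambda_{2\ell_i}(z)$ with $i<j$ and $z\in Z_i$. They will support the neutral factors produced before step $j$.

\subsection{Nested rotations}

We first find many contours that avoid all inclusions. For a subset $D$ of a layer, $\partial D$ denotes its edge boundary in that layer.

\begin{lemma}\label{lem:contours}
There is an absolute constant $c_0>0$ with the following property. Consider a history of length $j$, a point $z\in\Z^d$, and a layer $P$ that meets $\Lambda_{2\ell_j}(z)$. Then there is a finite family of sets $D_m$ with $P\cap\Lambda_{2\ell_j}(z)\subset D_m\subset P\cap\Lambda_{r_j-1}(z)$ such that
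\begin{enumerate}[(i)]
\item the boundaries $\partial D_m$ are pairwise disjoint;
\item for every $m$, the intersection of any inclusion with $P$ is contained in $D_m$ or disjoint from it;
\item $\sum_m1/|\partial D_m|\geq c_0\log\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $P$ with $\Z^2\subset\R^2$, let $\|\cdot\|$ be the Euclidean norm, and write $\bar y$ for the projection of $y\in\Z^d$ to $P$. We construct a Lipschitz map that collapses each inclusion to a point.

For $i<j$, consider the points $y\in Z_i$ whose inclusion meets $P$. Their coordinates transverse to $P$ differ by at most $4\ell_i<R_i$, so their projections are more than $R_i$ apart. Let $\pi_i:\R^2\to\R^2$ be the identity outside the discs of radius $R_i/2$ about these projections. Inside each disc, let $\pi_i$ act radially, sending radii in $[0,4\ell_i]$ to $0$ and mapping $[4\ell_i,R_i/2]$ affinely onto $[0,R_i/2]$. Then $\pi_i$ moves points by at most $4\ell_i$, and its Lipschitz constant is at most $(1-8\ell_i/R_i)^{-1}$.

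For $\ell_0$ large, each composition $\Pi_i=\pi_{i-1}\circ\dots\circ\pi_0$, with $\Pi_0$ the identity, is $2$-Lipschitz and moves points by at most $\ell_i$. Since $2\sqrt2+1\leq4$, the map $\Pi_i$ sends $P\cap\Lambda_{2\ell_i}(y)$ into the disc of radius $4\ell_i$ about $\bar y$. Hence $\Pi_j$ is constant on the intersection of each inclusion with $P$.

For the integers $m$ with $4\ell_j\leq3m\leq r_j/2$, set
\[
D_m=\{u\in P:\ \|\Pi_j(u)-\bar z\|\leq3m\}.
\]
The two containments and (ii) are clear, and (i) holds because $\Pi_j$ is $2$-Lipschitz. Since $D_m$ lies in the disc of radius $4m$ about $\bar z$, (i) gives $\sum_{m\leq2n}|\partial D_m|\leq Cn^2$ for an absolute constant $C$. By the Cauchy--Schwarz inequality, each complete range $n<m\leq2n$ contributes at least $1/C$ to the sum in (iii). The number of disjoint such ranges is at least a constant times $\log\ell_j$.
\end{proof}

Fix a history of length $j$ and a point $z$. Choose sets $D_{P,m}$ as in Lemma~\ref{lem:contours} for all layers $P$ that meet $\Lambda_{2\ell_j}(z)$. A family of angles $\xi=(\xi_{P,m})$ acts on configurations by
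\[
\theta^\xi=\theta+\sum_{P,m}\xi_{P,m}\mathbf 1_{D_{P,m}}.
\]
We call these maps the \emph{nested rotations} at $z$. By (ii), they leave invariant every neutral function supported in an inclusion. Define
\[
A_zF(\theta)=\frac{\int F(\theta^\xi)\,e^{-\beta H_0(\theta^\xi)}\,\dd\xi}{\int e^{-\beta H_0(\theta^\xi)}\,\dd\xi}.
\]
The operator $A_z$ commutes with rotations of layers, so it preserves evenness and oddness. It enlarges the support of a function by at most $\Lambda_{r_j}(z)$.

Let $\nu$ be the measure of Proposition~\ref{prop:layers} with $U\equiv0$. Suppose that $\Lambda_{r_j}(z)\subset\Lambda_L$. The nested rotations then form a compact group that preserves the uniform measure on the spins in $\Lambda_L$. Averaging over this group gives
\begin{equation}\label{eq:averaging}
\nu[F\Phi]=\nu[(A_zF)\Phi]\qquad\text{whenever $\Phi$ is invariant under the nested rotations at $z$.}
\end{equation}

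\begin{lemma}\label{lem:smoothing}
Suppose that $\beta\leq\beta_1$ and $c_0(k-\beta_1)\geq13d$. If $F$ is periodic and supported in $\Lambda_{2\ell_j}(z)$, then
\[
|A_zF-F^\natural|\leq\delta_j\,|F|^\natural.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and sample $\xi$ with density proportional to $e^{-\beta H_0(\theta^\xi)}$. By Lemma~\ref{lem:contours}(i), each term of $H_0(\theta^\xi)$ depends on at most one coordinate of $\xi$. The coordinates are therefore independent, and $\xi_{P,m}$ has density proportional to $\exp(\lambda\cos(\,\cdot-\alpha))$ for some $\alpha$ and some $0\leq\lambda\leq\beta_1|\partial D_{P,m}|$.

We shift the contour of integration by $\pm it$ with $t=1/|\partial D_{P,m}|\leq1$, as in \cite{MS77}. For every integer $n$, this gives
\[
|\E e^{in\xi_{P,m}}|\leq e^{-|n|t+\lambda(\cosh t-1)}\leq\exp\Big(-\frac{|n|-\beta_1}{|\partial D_{P,m}|}\Big).
\]
Let $\zeta_P=\sum_m\xi_{P,m}$. By Lemma~\ref{lem:contours}(iii), we have $|\E e^{in\zeta_P}|\leq\ell_j^{-c_0(|n|-\beta_1)}$ for $|n|\geq k$. Summing over $n\in k\Z\setminus\{0\}$ shows that $\zeta_P$ modulo $2\pi/k$ has a density within $\ell_j^{-12d}$ of $1$ with respect to the uniform law.

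At most $\ell_j^d$ layers meet $\Lambda_{2\ell_j}(z)$, so the joint density of these independent variables is within $\delta_j$ of $1$. Finally, on the support of $F$, the map $\theta\mapsto\theta^\xi$ rotates each layer $P$ by $\zeta_P$. As $F$ is periodic, the lemma follows.
\end{proof}

\subsection{Removing the defects}

We now work in the setting of Proposition~\ref{prop:layers}. Take $k_0=\beta_1+13d/c_0$, and choose $\eta$ so that $e^{2\eta}-1\leq\ell_0^{-6d}$.

\begin{definition}
A \emph{state of level $j$} consists of the following data.
\begin{itemize}
\item A history $Z_0,\dots,Z_{j-1}$, and for each $z\in Z_i$ a neutral function $v_{i,z}\geq0$ supported in $\Lambda_{2\ell_i}(z)$.
\item A finite set $B_j\subset\Z^d$ of \emph{defects}, and for each $x\in B_j$ an even function $w_x\geq0$ supported in $\Lambda_{\ell_j}(x)$.
\item An odd function $O_j$ supported in $\Lambda_{\ell_j}$ with $|O_j|\leq1$.
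\end{itemize}
Its measure $\mu_j$ is the probability measure whose density with respect to $\nu$ is proportional to $\prod_{i<j}\prod_{z\in Z_i}v_{i,z}\prod_{x\in B_j}w_x$.
\end{definition}

\begin{lemma}\label{lem:removal}
There is a random sequence of states of levels $j=0,1,2,\dots$ such that for every $j$,
\begin{enumerate}[(i)]
\item $\mu[O]=\E\big[\mu_j[O_j]\big]$;
\item $\mathbb P[x\in B_j]\leq\ell_j^{-6d}$ whenever $\Lambda_{\ell_j/2}(x)\subset\Lambda_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X_{j,x})_{j\geq0,\,x\in\Z^d}$ be independent and uniform on $[0,1]$. We repeatedly use the following expansion. Suppose that the density of a probability measure contains a factor $\prod_{z\in Z}(b+w_z)$, with $b>0$ constant and $w_z\geq0$. Sample $\theta$ from this measure and, using fresh uniform variables $X_z$, set
\[
S=\Big\{z\in Z:\ X_z\leq\frac{w_z(\theta)}{b+w_z(\theta)}\Big\}.
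\]
The conditional law of $\theta$ given $S$ is obtained by replacing that factor by $\prod_{z\in S}w_z$. The original measure is the average of these conditional laws.

\emph{Level $0$.} Write $e^{U_x+\eta}=1+w_x$, so that $0\leq w_x\leq\ell_0^{-6d}$. Apply the expansion with the variables $X_{0,x}$, and set $B_0=S$ and $O_0=O$. Then (i) holds for $j=0$, and $x\in B_0$ implies $X_{0,x}\leq\ell_0^{-6d}$.

\emph{From level $j$ to level $j+1$.} Call $x\in B_j$ \emph{isolated} if $\Lambda_{R_j}(x)\subset\Lambda_L$ and no $y\in B_j$ satisfies $\ell_j<|y-x|\leq R_j$. Let $Z_j$ be a maximal set of isolated defects at mutual distance more than $\ell_j$. These distances then exceed $R_j$, so $Z_0,\dots,Z_j$ is a history and the cubes $\Lambda_{r_j}(z)$, $z\in Z_j$, are disjoint. For $z\in Z_j$, let
\[
F_z=\prod_{x\in B_j\cap\Lambda_{\ell_j}(z)}w_x.
\]
This is a non-negative even function supported in $\Lambda_{2\ell_j}(z)$.

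Let $\Phi$ be the product of all the other factors in the density of $\mu_j$. For each $z\in Z_j$, define the nested rotations at $z$ using the history $Z_0,\dots,Z_{j-1}$. They leave $\Phi$ invariant. Indeed, its neutral factors are supported in inclusions, and its remaining factors are supported outside $\Lambda_{r_j}(z)$. Applying \eqref{eq:averaging} for each $z\in Z_j$ in turn, we get $\mu_j[O_j]=\bar\mu_j[O_{j+1}]$, where
\[
\frac{\dd\bar\mu_j}{\dd\nu}\propto\Phi\prod_{z\in Z_j}A_zF_z,\qquad O_{j+1}=\frac{\big(\prod_{z\in Z'}A_z\big)\big(O_j\prod_{z\in Z'}F_z\big)}{\prod_{z\in Z'}A_zF_z}.
\]
Here $Z'$ is the set of $z\in Z_j$ for which $\Lambda_{r_j}(z)$ meets $\Lambda_{\ell_j}$, and $0/0=0$. The function $O_{j+1}$ is odd, is bounded by $1$, and is supported in $\Lambda_{\ell_j+2r_j}\subset\Lambda_{\ell_{j+1}}$.

Set $v_{j,z}=F_z^\natural$. By Lemma~\ref{lem:smoothing},
\[
A_zF_z=v_{j,z}\,(1-\delta_j+w'_z)\qquad\text{with}\quad0\leq w_z'\leq2\delta_j,
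\]
where we put $w'_z=0$ when $v_{j,z}=0$. The function $w'_z$ is even and is supported in $\Lambda_{r_j}(z)\subset\Lambda_{\ell_{j+1}}(z)$. Apply the expansion to $\bar\mu_j$ with the variables $X_{j+1,z}$. This produces a set $S\subset Z_j$, each point of which satisfies $X_{j+1,z}\leq2\delta_j$. Define
\[
B_{j+1}=S\cup\Big(B_j\setminus\bigcup_{z\in Z_j}\Lambda_{\ell_j}(z)\Big).
\]
The points of $S$ receive the weights $w'_z$, and the other defects keep their old weights. This is a state of level $j+1$. Conditionally on the past, the average of $\mu_{j+1}$ is $\bar\mu_j$, and $O_{j+1}$ does not depend on $S$. Hence (i) holds at level $j+1$.

\emph{Proof of (ii).} Define events $E_0(x)=\{X_{0,x}\leq\ell_0^{-6d}\}$ and
\[
E_{j+1}(x)=\{X_{j+1,x}\leq2\delta_j\}\cup\bigcup_{\ell_j<|y-x|\leq R_j}\big(E_j(x)\cap E_j(y)\big).
\]
By maximality of $Z_j$, a point of $B_{j+1}\setminus S$ is a defect of level $j$ that is not isolated. Since $R_j+\ell_j/2\leq\ell_{j+1}/2$, induction gives two facts. First, $\{x\in B_j\}\subset E_j(x)$ whenever $\Lambda_{\ell_j/2}(x)\subset\Lambda_L$. Second, $E_j(x)$ depends only on the variables $X_{i,y}$ with $y\in\Lambda_{\ell_j/2}(x)$. In particular, $E_j(x)$ and $E_j(y)$ are independent when $|y-x|>\ell_j$. If $\mathbb P[E_j(x)]\leq\ell_j^{-6d}$ for all $x$, we deduce that
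\[
\mathbb P[E_{j+1}(x)]\leq2\ell_j^{-10d}+\ell_j^{3d/2}\,\ell_j^{-12d}\leq\ell_j^{-9d}=\ell_{j+1}^{-6d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
We may assume that $L\geq\ell_1$. Choose $N$ with $\ell_{N+1}\leq L<\ell_{N+2}$. By Lemma~\ref{lem:removal}(ii), the probability that $B_N$ meets $\Lambda_{R_N}$ is at most $\ell_{N+1}^d\ell_N^{-6d}=\ell_{N+1}^{-3d}$.

When $B_N$ does not meet $\Lambda_{R_N}$, consider the nested rotations at the origin defined by the history $Z_0,\dots,Z_{N-1}$. They leave the whole density $\dd\mu_N/\dd\nu$ invariant, so $\mu_N[O_N]=\mu_N[A_0O_N]$ by \eqref{eq:averaging}. As $O_N$ is odd, $O_N^\natural=0$, and Lemma~\ref{lem:smoothing} gives $|A_0O_N|\leq\delta_N$. By Lemma~\ref{lem:removal}(i),
\[
|\mu[O]|\leq\ell_{N+1}^{-3d}+\delta_N\leq2\ell_{N+1}^{-3d}\leq2L^{-2d}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

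We keep the layers of Section~\ref{sec:layers}. Let $k$ be a power of $2$, let each $\theta_u$ take values in the subgroup of $\T$ of order $q=2k$, and let $\tau_u=\cos(k\theta_u)\in\{-1,1\}$ be its parity. For distinct $u=(x,a)$ and $v=(y,b)$ in $V$, write $u\approx v$ if $x$ and $y$ are equal or adjacent. Our model is
\begin{equation}\label{eq:example}
H=-\sum_{uv\in\mathcal E}\cos(\theta_u-\theta_v)-\epsilon\sum_{\{u,v\}:\,u\approx v}\tau_u\tau_v,\qquad\varphi_x=\tau_{(x,\{1,2\})}.
\end{equation}
It is a ferromagnet and satisfies \eqref{eq:J} with $J=\epsilon$.

For the lower bound we need the theorem of Fr\"ohlich and Spencer \cite{FS81}; see also \cite{EL23}. It states that there exist $\beta_0,c,C>0$ such that the XY model on $\Z^2$, in the infinite-volume limit with free boundary conditions, satisfies
\begin{equation}\label{eq:FS}
\langle\cos(\theta_0-\theta_x)\rangle^{\mathrm{XY}}_{\beta_0}\geq c\,|x|^{-C}\qquad\text{for all }x\neq0.
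\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We begin with the upper bounds. Let $r(\theta)=(\pi/k)\lfloor k\theta/\pi\rfloor$. This map sends the uniform measure on $\T$ to the uniform measure on the subgroup of order $2k$, and it commutes with rotation by $\pi/k$. Apply it to every spin. The Gibbs measure of \eqref{eq:example} in $\Lambda_L$, with any boundary condition, is then the image of the measure on continuous angles with density proportional to $\exp(-\beta H(r(\theta)))$.

The difference $\beta H_0(\theta)-\beta H(r(\theta))$ is the sum of the terms
\[
\beta\big[\cos(r(\theta_u)-r(\theta_v))-\cos(\theta_u-\theta_v)\big]\quad(uv\in\mathcal E),\qquad\beta\epsilon\cos(kr(\theta_u))\cos(kr(\theta_v))\quad(u\approx v).
\]
Each term is even in the sense of Section~\ref{sec:layers}. Assign each to one of the vertices of $\Z^d$ that it involves. This writes the difference as $\sum_xU_x$, where $U_x$ is even, is supported in $\Lambda_1(x)$, and satisfies $|U_x|\leq C\beta_1(1/k+\epsilon)$.

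Choose $k\geq k_0$ large and $\epsilon>0$ small so that this bound is at most $\eta$. Proposition~\ref{prop:layers} applies to the odd function $O=\varphi_0\circ r$. For all $\beta\leq\beta_1$, it shows that the expectation of $\varphi_0$ in $\Lambda_L$ is at most $CL^{-2d}$ in absolute value, uniformly in the boundary condition. Letting $L\to\infty$ gives $\langle\varphi_0\rangle^+_\beta=0$. Conditioning on the spins outside $\Lambda_{|x|-1}$ gives $G^+_\beta(x)\leq C|x|^{-2d}$.

We turn to the lower bound, and now allow constants to depend on $\beta_1$. Let $\beta\geq\beta_0$, and let $u\neq v$ lie in the same layer at distance $n$. We can pass from our plus measure to the planar XY model by decreasing coupling constants and releasing the constraint that the spins lie in a subgroup. By monotonicity and \eqref{eq:FS}, we have $\langle\cos(\theta_u-\theta_v)\rangle^+_\beta\geq cn^{-C}$. Since $k$ is a power of $2$, iterating \eqref{eq:doubling} gives
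\[
\langle\tau_u\tau_v\rangle^+_\beta=\langle\cos(k(\theta_u-\theta_v))\rangle^+_\beta\geq\big(cn^{-C}\big)^{k^2}.
\]
If instead $u\approx v$, keeping a single term of $H$ gives $\langle\tau_u\tau_v\rangle^+_\beta\geq\tanh(\beta_0\epsilon)$. Since $\tau_v^2=1$, Ginibre's inequality also gives $\langle\tau_u\tau_w\rangle^+_\beta\geq\langle\tau_u\tau_v\rangle^+_\beta\langle\tau_v\tau_w\rangle^+_\beta$ for all $u,v,w$.

One can go from $(0,\{1,2\})$ to $(x,\{1,2\})$ along at most $d$ axis-parallel segments of length at most $|x|$, each contained in a layer, with at most $d+1$ changes of layer at a common vertex of $\Z^d$. Multiplying the corresponding bounds yields $G^+_\beta(x)\geq c|x|^{-C}$. Finally, $\beta_c<\infty$ by Theorem~\ref{thm:bound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF87} M.~Aizenman, D.~J. Barsky and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47:343--374, 1987.

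\bibitem{Bod05} T.~Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132:83--118, 2005.

\bibitem{DS75} R.~L. Dobrushin and S.~B. Shlosman. Absence of breakdown of continuous symmetry in two-dimensional models of statistical physics. \emph{Comm. Math. Phys.} 42:31--40, 1975.

\bibitem{DRT19} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189:75--99, 2019.

\bibitem{DT16} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343:725--745, 2016.

\bibitem{EHL26} D.~van Engelenburg, L.~Heeney and M.~Lis. Double cluster swapping for spin models: Pfaffian relations and sharpness. arXiv:2609.01362, 2026.

\bibitem{EL23} D.~van Engelenburg and M.~Lis. An elementary proof of phase transition in the planar XY model. \emph{Comm. Math. Phys.} 399:85--104, 2023.

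\bibitem{FSS76} J.~Fr\"ohlich, B.~Simon and T.~Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50:79--95, 1976.

\bibitem{FS81} J.~Fr\"ohlich and T.~Spencer. The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas. \emph{Comm. Math. Phys.} 81:527--602, 1981.

\bibitem{Gac86} P.~G\'acs. Reliable computation with cellular automata. \emph{J. Comput. System Sci.} 32:15--78, 1986.

\bibitem{Gin70} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} 16:310--328, 1970.

\bibitem{Gri67} R.~B. Griffiths. Correlations in Ising ferromagnets. I. \emph{J. Math. Phys.} 8:478--483, 1967.

\bibitem{GM90} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430:439--457, 1990.

\bibitem{GKPPS26} T.~S. Gunaratnam, D.~Krachun, C.~Panagiotis, R.~Panis and F.~Severo. Supercritical sharpness for the random cluster representation of real-valued spin models. arXiv:2608.18045, 2026.

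\bibitem{ISV02} D.~Ioffe, S.~Shlosman and Y.~Velenik. 2D models of statistical physics with continuous symmetry: the case of singular interactions. \emph{Comm. Math. Phys.} 226:433--454, 2002.

\bibitem{JKKN77} J.~V. Jos\'e, L.~P. Kadanoff, S.~Kirkpatrick and D.~R. Nelson. Renormalization, vortices, and symmetry-breaking perturbations in the two-dimensional planar model. \emph{Phys. Rev. B} 16:1217--1241, 1977.

\bibitem{KS68} D.~G. Kelly and S.~Sherman. General Griffiths' inequalities on correlations in Ising ferromagnets. \emph{J. Math. Phys.} 9:466--484, 1968.

\bibitem{Leb77} J.~L. Lebowitz. Coexistence of phases in Ising ferromagnets. \emph{J. Stat. Phys.} 16:463--476, 1977.

\bibitem{LP81} J.~L. Lebowitz and C.-E. Pfister. Surface tension and phase coexistence. \emph{Phys. Rev. Lett.} 46:1031--1033, 1981.

\bibitem{MS77} O.~A. McBryan and T.~Spencer. On the decay of correlations in $SO(n)$-symmetric ferromagnets. \emph{Comm. Math. Phys.} 53:299--302, 1977.

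\bibitem{MMP78} A.~Messager, S.~Miracle-Sol\'e and C.-E. Pfister. Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model. \emph{Comm. Math. Phys.} 58:19--29, 1978.

\bibitem{MKL01} R.~Mukhopadhyay, C.~L. Kane and T.~C. Lubensky. Sliding Luttinger liquid phases. \emph{Phys. Rev. B} 64:045120, 2001.

\bibitem{OLT99} C.~S. O'Hern, T.~C. Lubensky and J.~Toner. Sliding phases in XY models, crystals, and cationic lipid-DNA complexes. \emph{Phys. Rev. Lett.} 83:2745--2748, 1999.

\bibitem{PV26} C.~Panagiotis and W.~Veitch. Subcritical sharpness for real-valued spin models. arXiv:2605.31344, 2026.

\bibitem{Pfi82} C.-E. Pfister. Translation invariant equilibrium states of ferromagnetic abelian lattice systems. \emph{Comm. Math. Phys.} 86:375--390, 1982.

\bibitem{Sim80} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77:111--126, 1980.

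\end{thebibliography}

\end{document}
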